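\documentclass[letterpaper]{scrartcl}
\usepackage[total={16.2cm, 23.5cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[numbers,sort]{natbib}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\pav}{\operatorname{PAV}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{The Limits of Proportionality under General Feasibility Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study approval elections in which the feasible outcomes form an arbitrary family closed under inclusion. Masa\v{r}\'ik, Pierczy\'nski and Skowron proved that extended justified representation (EJR) is satisfiable when this family is a matroid, and asked whether it is always satisfiable. We show that it is not: there is an election with 17 voters in which no outcome satisfies even proportional justified representation. We then show how much of the guarantee survives without any assumption on the constraints. For every $\epsilon>0$ there is an outcome in which each group that forms a fraction $\sigma$ of the voters and deserves $\ell$ candidates approves on average at least $(1-\epsilon)(1-\sigma)\ell-O_\epsilon(1)$ winners. The factor $1-\sigma$ is optimal for every $\sigma\le 1/4$. A variant of our rule keeps this optimal factor and also gives a constant factor to groups of all sizes.
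\end{abstract}

\section{Introduction}

We consider elections in which voters approve candidates, and a family of \emph{feasible sets} specifies which candidates may be selected together. This model was developed by \citet{mps}. It covers committee elections, diversity constraints, public decisions, rank aggregation and judgment aggregation, and it allows one to define proportionality for all of them at once.

The central axiom of the model is extended justified representation (EJR). Consider a group that forms a fraction $\sigma$ of the voters. If it is to decide about $\ell$ candidates, then the other voters can reasonably decide about $\ell(1-\sigma)/\sigma$ candidates. The group \emph{deserves} $\ell$ candidates if, whichever winners up to this number the others wish to keep, it can feasibly add $\ell$ candidates that all its members approve. EJR requires that some member of such a group approves $\ell$ winners.

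\citet{mps} proved that Proportional Approval Voting (PAV) satisfies EJR for matroid constraints, and that a weaker axiom, Base EJR, is satisfiable for all constraints. They left open whether EJR itself is always satisfiable. We settle this question, and we find what can replace their theorem when the matroid assumption is dropped.

\begin{enumerate}
\item \emph{EJR is not always satisfiable.} Even the weaker axiom of proportional justified representation (PJR) can fail in every feasible outcome (Theorem~\ref{thm:pjr}). Moreover, the failure of EJR is not an effect of rounding: no rule can guarantee $\ell-o(\ell)$ in place of $\ell$ (Theorem~\ref{thm:max}).

\item \emph{An approximation exists for all constraints.} We introduce a rule, Blockwise PAV, that gives each deserving group the \emph{average} utility of at least $(1-\epsilon)\gamma(\sigma)\ell-O_\epsilon(1)$ (Theorem~\ref{thm:main}). Its simplest variant has $\gamma(\sigma)=1-\sigma$. A second variant has $\gamma(\sigma)=1-\sigma$ for $\sigma\le1/3$ and $\gamma(\sigma)\ge1/4$ for all $\sigma$. A third has $\gamma(\sigma)\ge1/3$ for all $\sigma$.

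\item \emph{The factor $1-\sigma$ is optimal.} For every rational $\sigma\le1/4$, no rule guarantees an average utility above $(1-\sigma)\ell$, even if it disregards groups of all other sizes (Theorem~\ref{thm:avg}).
\end{enumerate}

Two gaps remain. We do not determine the optimal factor for $\sigma>1/4$. And if only the best-off member of a small group counts, as in EJR itself, we locate the unavoidable loss only between $\sigma/2$ and $\sigma$.

\subsubsection*{Related Work}

EJR and PJR originate in committee elections~\cite{ejr,pjr}, where even the core is now known to be non-empty~\cite{core}. The average utility of cohesive groups is studied under the name of proportionality degree~\cite{degree}. In committee elections it is about $\ell$ for PAV~\cite{aziz18} and about $\ell/2$ for Phragm\'en's method~\cite{degree}.

The results closest to ours are in~\cite{mps}. For matroids, Phragm\'en's method gives each deserving group the average utility of at least $(\ell-1)/2$. For arbitrary constraints, it selects at least $\lfloor(1-\sigma)\ell\rfloor$ candidates that are each approved by \emph{some} member of the group. Up to $\epsilon$ and an additive constant, we obtain the latter bound for the number of winners approved by an \emph{average} member. \citet{additive} extends the model and Phragm\'en's method to additive utilities. For arbitrary constraints he also derives a bound on average utility from the base axiom; its factor is below $1/2$ and tends to $0$ as $\sigma\to1$. To our knowledge, no earlier result for arbitrary constraints gives an average-utility factor above $1/2$ for small groups, or a constant-factor approximation of EJR for all groups.

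Other adaptations of justified representation to constraints are due to \citet{mavrov} and \citet{chingoma}. The latter show that their axioms can be unsatisfiable, but their axioms differ from the ones studied here. \citet{kwacz} define an axiom for ranked ballots with ties, satisfy it for matroids, and show that it implies PJR on approval ballots. By Theorem~\ref{thm:pjr}, it cannot be satisfied for all constraints.

\section{The Model}

An election consists of a finite set $C$ of \emph{candidates}, a set $N$ of $n$ \emph{voters}, a ballot $A_i\subseteq C$ for each $i\in N$, and a nonempty family $\F\subseteq2^C$ of \emph{feasible} sets that is closed under inclusion. We write $N(c)$ for the set of voters who approve $c$, and $u_i(W)=|A_i\cap W|$ for the utility of voter $i$. A \emph{group} is a nonempty set $S\subseteq N$. For a group $S$ we put
\[
\sigma=\frac{|S|}{n},\qquad A_S=\bigcap_{i\in S}A_i,\qquad \avg_S(W)=\frac1{|S|}\sum_{i\in S}u_i(W).
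\]
We also write $[k]=\{1,\dots,k\}$ and $x_+=\max\{x,0\}$. The next definition is that of~\cite{mps}, with the defining inequality rearranged.

\begin{definition}[EJR and PJR]
A group $S$ \emph{deserves $\ell$ candidates in} $W\in\F$, for an integer $\ell\ge1$, if for every $T\subseteq W$ with
\[
|T|\le \ell\cdot\frac{1-\sigma}{\sigma}
\]
there is a set $X\subseteq A_S$ with $|X|\ge\ell$ and $T\cup X\in\F$. The outcome $W$ satisfies \emph{EJR} if $\max_{i\in S}u_i(W)\ge\ell$ whenever $S$ deserves $\ell$ candidates in $W$. It satisfies \emph{PJR} if $|W\cap\bigcup_{i\in S}A_i|\ge\ell$ whenever $S$ deserves $\ell$ candidates in $W$. \hfill$\lrcorner$
\end{definition}

Clearly, EJR implies PJR. The base axioms are obtained by letting $T$ range over all feasible sets, so they protect fewer groups.

\begin{remark}
A group that deserves $\ell$ candidates in $W$ also deserves any smaller positive number of candidates, and it deserves them in every subset of $W$. Hence all our guarantees are preserved when the outcome is completed to a maximal feasible set. \hfill$\lrcorner$
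\end{remark}

\section{Satisfiability of Justified Representation}

In this section we show that PJR can be unsatisfiable. We build a family of outcomes in which every way of meeting the claim of one group creates a claim for another. Outcomes are chained in a similar way in the proof in~\cite{mps} that Restrained EJR conflicts with Pareto optimality.

Here the claims come from two kinds of groups. A group of all but three voters can replace the whole outcome except for one candidate. This leaves two of the three voters unrepresented. These two can claim a candidate, at the price of making the outcome small. The small outcome then fails another group of all but three voters.

\begin{theorem}\label{thm:pjr}
For every integer $k\ge2$ there is an election with $n=6k+5$ voters in which every feasible outcome $W$ has one of the following properties:
\begin{enumerate}
\item some group deserves one candidate in $W$, and none of its members approves a winner;
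\item some group deserves $4k+1$ candidates in $W$, and $|W|\le3k+2$.
\end{enumerate}
In particular, there is an election with $17$ voters in which no outcome satisfies PJR or EJR.
\end{theorem}
\begin{proof}
For each three-element set $R\subseteq N$ we introduce a set $X_R$ of $4k+1$ candidates approved exactly by $N\setminus R$. For each two-element set $Q\subseteq N$ we introduce one candidate $c_Q$ approved exactly by $Q$. Note that each candidate has at least three voters who do not approve it.

Call a pair $(R,e)$ \emph{admissible} if $|R|=3$ and $e$ is a candidate approved by at most one voter in $R$. The feasible sets are the subsets of the following sets, where $(R,e)$ ranges over the admissible pairs:
\begin{itemize}
\item[(I)] $X_R\cup\{e\}$;
\item[(II)] $T\cup\{c_Q\}$, where $T\subseteq X_R\cup\{e\}$, $|T|\le3k+1$, and $Q\subseteq R\setminus N(e)$, $|Q|=2$.
\end{itemize}

First, let $W$ be contained in a set of type (I). Choose two voters $Q\subseteq R\setminus N(e)$. Neither of them approves a candidate in $W$. If $T\subseteq W$ and $|T|\le(n-2)/2$, then $|T|\le3k+1$, so $T\cup\{c_Q\}$ is of type (II). Thus $Q$ deserves one candidate in $W$.

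Second, let $W$ be contained in a set of type (II), so $|W|\le3k+2$. Write $R=\{x,y,z\}$ and $Q=\{y,z\}$. We choose a voter $w\notin R$ such that at most one of $x$ and $w$ approves $e$. If $x$ does not approve $e$, any $w\notin R$ will do. Otherwise, only two of the voters who do not approve $e$ lie in $R$, and we let $w$ be a third one.

Let $R'=\{x,y,w\}$. Within $R'$, the candidates from $X_R$ are approved only by $w$, the candidate $c_Q$ only by $y$, and $e$ by at most one voter. Hence $(R',e')$ is admissible for every $e'\in W$. For $S=N\setminus R'$ and $\ell=4k+1$ we have
\[
\ell\cdot\frac{1-\sigma}{\sigma}=\frac{3(4k+1)}{6k+2}<2.
\]
So each relevant set $T\subseteq W$ has at most one element, and $X_{R'}\cup T$ is contained in a set of type (I). Thus $S$ deserves $4k+1$ candidates in $W$.

Since $3k+2<4k+1$ for $k\ge2$, PJR fails in both cases.
\end{proof}

\begin{remark}\label{rem:one}
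The construction uses two values of $\ell$, and one value would not suffice. Fix $\ell$ and, in the spirit of the Greedy Cohesive Rule~\cite{gcr}, consider disjoint groups with $|S_1|\ge|S_2|\ge\cdots$ and $\ell$-element sets $X_j\subseteq A_{S_j}$ whose union $W$ is feasible. Choose them so that $(|S_1|,|S_2|,\dots)$, padded with zeros, is lexicographically largest. Suppose that $S$ deserves $\ell$ candidates in $W$ and that all its members have utility below $\ell$. Then $S$ is disjoint from every $S_j$, so the sets $X_j$ with $|S_j|\ge|S|$ contain at most $\ell(1-\sigma)/\sigma$ candidates. Keeping these sets and appending $S$ gives a larger sequence, a contradiction. \hfill$\lrcorner$
\end{remark}

\section{Blockwise Proportional Approval Voting}

In this section we give a rule with guarantees for all constraints. The difficulty is visible in Theorem~\ref{thm:pjr}. To add the candidates of a deserving group we may first have to discard many winners, which can undo the progress made for other groups.

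We therefore split the outcome into blocks of geometrically growing sizes, and give earlier blocks absolute priority over later ones. An underrepresented group will be able to keep an initial segment of the blocks and improve the last block in this segment. That suffices for the factor $1-\sigma$. A very large group, however, can keep very few candidates. For its sake we give blocks a \emph{tail}, most of which such a group can discard and refill with its own candidates at no loss.

\subsection{Definition of the Rule}

For $U\subseteq N$ let $\pav_U(P)=\sum_{i\in U}\sum_{j=1}^{u_i(P)}1/j$. The rule has two parameters: an accuracy $\epsilon\in(0,1/2]$, and $\lambda\in\{0,1,2\}$, which sets the length of the tails. The empty set is an \emph{anchor}. If $\lambda>0$, then so is every set of more than $2n/3$ voters.

\begin{definition}[Block]
A \emph{block} $B$ of \emph{scale} $d>0$ consists of
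\begin{enumerate}
\item an anchor $G$, for which we write $g=|G|/n$;
\item a set $P$ of at most $(1-g)d$ candidates;
\item a \emph{tail} of $L=\lfloor\lambda gd\rfloor$ distinct candidates $c_1,\dots,c_L\notin P$ such that, for each $j\in[L]$,
\begin{equation}\label{eq:tail}
G\subseteq N(c_j)\qquad\text{or}\qquad |N\setminus N(c_j)|\le\frac{j}{2d}\cdot n.
\end{equation}
\end{enumerate}
The \emph{score} of $B$ is the pair $(g,\pav_{N\setminus G}(P))$, and scores are compared lexicographically. We also write $B$ for the set $P\cup\{c_1,\dots,c_L\}$. The \emph{empty} block has $G=P=\emptyset$. \hfill$\lrcorner$
\end{definition}

For $\lambda=0$, a block is simply a set of at most $d$ candidates, evaluated by its PAV score.

\begin{definition}[Blockwise PAV]
Let $\delta=\epsilon/2$ and $d_j=3(1+\delta)^{j-1}$, and let $M$ be the smallest integer with $d_1+\dots+d_M>n|C|$. A \emph{plan} is a sequence of blocks $B_1,\dots,B_M$ of scales $d_1,\dots,d_M$ whose sets of candidates are pairwise disjoint and have a feasible union. \emph{Blockwise PAV} takes a plan whose sequence of scores is lexicographically largest, and returns the union of its blocks. \hfill$\lrcorner$
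\end{definition}

The empty blocks form a plan and there are finitely many plans, so the rule is well defined. Its guarantees are given by the functions
\[
\gamma_0(\sigma)=1-\sigma,\qquad
\gamma_1(\sigma)=\begin{cases}1-\sigma&\text{if }\sigma\le\frac13,\\[2pt] \max\{\frac34(1-\sigma),\frac14\}&\text{if }\sigma>\frac13,\end{cases}\qquad
\gamma_2(\sigma)=\max\Big\{\frac{1-\sigma}2,\frac13\Big\}.
\]

\begin{theorem}\label{thm:main}
There is a constant $a_\epsilon=O(\epsilon^{-1}\log\epsilon^{-1})$, depending only on $\epsilon$, with the following property. Let $W$ be an outcome of Blockwise PAV with parameters $\epsilon$ and $\lambda$, in an election with arbitrary feasibility constraints. Then every group $S$ that deserves $\ell$ candidates in $W$ satisfies
\[
\avg_S(W)\ge(1-\epsilon)\,\gamma_\lambda(\sigma)\,\ell-a_\epsilon.
\]
\end{theorem}

\subsection{Properties of a Single Block}

We start with the standard exchange argument for PAV~\cite{ejr,aziz18}.

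\begin{lemma}\label{lem:pav}
Let $\emptyset\ne S\subseteq U\subseteq N$, let $b>0$ be real, and let $P\subseteq C$ with $|P|\le b$. Suppose that $\sum_{i\in S}(u_i(P)+1)<b|S|^2/|U|$. Then for every $c\in A_S\setminus P$ there is a set $P'\subseteq P\cup\{c\}$ with $|P'|\le b$ and $\pav_U(P')>\pav_U(P)$.
\end{lemma}
\begin{proof}
By the inequality of arithmetic and harmonic means, adding $c$ raises the score by at least
\[
\sum_{i\in S}\frac1{u_i(P)+1}\ge\frac{|S|^2}{\sum_{i\in S}(u_i(P)+1)}>\frac{|U|}{b}.
\]
If $|P|+1\le b$, we are done. Otherwise, consider the losses caused by removing single candidates from $P\cup\{c\}$. Each voter in $U$ contributes at most $1$ to their sum. As there are more than $b$ candidates, one of them can be removed at a loss below $|U|/b$.
\end{proof}

For the rest of this section we fix a group $S$. We exclude the case $\lambda=0$, $\sigma=1$, in which Theorem~\ref{thm:main} is trivial. Let $\mu=\max\{1,\lambda\}$, so that a block of scale $d$ has at most $\mu d$ candidates. We call $S$ \emph{large} if $\lambda>0$ and $1-\sigma<\mu/3$; a large group has $\sigma>1/3$. Put
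\[
\alpha=\begin{cases}3/4&\text{if $\lambda=1$ and $\sigma>1/3$,}\\ 1&\text{otherwise,}\end{cases}
\qquad
\beta=\begin{cases}3&\text{if $S$ is large,}\\ \mu/(1-\sigma)&\text{otherwise.}\end{cases}
\]
Then $\beta\ge1$ and $\gamma_\lambda(\sigma)=\alpha/\beta$.

We say that $S$ \emph{outgrows} a block with anchor $G$ if $S$ is itself an anchor and $|S|>|G|$. Only large groups can outgrow a block. If $S$ does not outgrow a block with $G\ne\emptyset$, then $\sigma\le g$.

The next lemma shows that a block which serves $S$ badly can be improved.

\begin{lemma}\label{lem:improve}
Let $B$ be a block of scale $d$ that $S$ does not outgrow, and suppose that $\avg_S(B)<\alpha\sigma d-1$. Then for every $c\in A_S\setminus P$ there is a set $P'\subseteq P\cup\{c\}$ with $|P'|\le(1-g)d$ and $\pav_{N\setminus G}(P')>\pav_{N\setminus G}(P)$.
\end{lemma}
\begin{proof}
Let $U=N\setminus G$ and $p=|S\cap U|/n$. If $\sum_{i\in S\cap U}u_i(P)<n(dp^2-p)$, then $p>0$, and the claim follows from Lemma~\ref{lem:pav} applied to $S\cap U$ and $b=(1-g)d$. So assume that
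\begin{equation}\label{eq:head}
\frac1n\sum_{i\in S\cap U}u_i(P)\ge dp^2-p.
\end{equation}
We will show that $\avg_S(B)\ge\alpha\sigma d-1$, which is a contradiction. If $G=\emptyset$, then $p=\sigma$ and this follows from~\eqref{eq:head}.

Otherwise $g>2/3$, $\lambda\ge1$ and $\sigma\le g$. Let $h=\lambda g/2$, and note that $p\le1-g<1/3<h$. By~\eqref{eq:tail}, the candidate $c_j$ is approved by at least $n\,f(j/(2d))$ voters from $S$, where
\[
f(x)=\big(\sigma-\max\{p,x\}\big)_+.
\]
The function $f$ is non-negative and non-increasing, and $L+1>2dh$. Hence
\begin{align*}
\frac1n\sum_{i\in S}u_i(B\setminus P)&\ge\sum_{j=1}^{L}f\Big(\frac j{2d}\Big)\ge 2d\int_0^hf(x)\,dx-f(0)\\
&=d\Big(2p(\sigma-p)+(\sigma-p)^2-(\sigma-h)_+^2\Big)-(\sigma-p).
\end{align*}
Adding~\eqref{eq:head}, we get
\[
\sigma\cdot\avg_S(B)\ge d\big(\sigma^2-(\sigma-h)_+^2\big)-\sigma.
\]
If $\lambda=2$ or $\sigma\le1/3$, then $\sigma\le h$. In all cases $\sigma-h\le\sigma/2$. Thus the right-hand side is at least $\alpha\sigma^2d-\sigma$, as required.
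\end{proof}

Next, we bound the number of candidates that $S$ must keep to preserve the score of a block.

\begin{lemma}\label{lem:keep}
Let $B$ be a block of scale $d$ that $S$ does not outgrow. There is a set $K$ with $P\subseteq K\subseteq B$ such that:
\begin{enumerate}
\item $|K|\le\beta(1-\sigma)d$;
\item $|B\setminus K|\le2\sigma d+1$, and $K=B$ if $S$ is not large;
\item replacing the candidates from $B\setminus K$ with any distinct candidates from $A_S\setminus B$ yields a block with the same score.
\end{enumerate}
\end{lemma}
\begin{proof}
If $S$ is not large, we take $K=B$; then $|K|\le\mu d=\beta(1-\sigma)d$. If $S$ is large and $G=\emptyset$, then $\sigma\le2/3$, since $S$ does not outgrow $B$. We again take $K=B$, and $|K|\le d\le3(1-\sigma)d$.

In the remaining case $\beta=3$ and $\sigma\le g$. Let $K$ consist of $P$ and of all $c_j$ with $j\le2(1-\sigma)d$. Then
\[
|K|\le(1-g)d+2(1-\sigma)d\le3(1-\sigma)d,
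\]
and $|B\setminus K|\le\lfloor2d\rfloor-\lfloor2(1-\sigma)d\rfloor\le2\sigma d+1$. At most $(1-\sigma)n$ voters fail to approve a candidate from $A_S$. Such a candidate therefore satisfies~\eqref{eq:tail} at every position $j>2(1-\sigma)d$. Finally, the score does not depend on the tail.
\end{proof}

\subsection{Proof of the Guarantee}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B_1,\dots,B_M$ be the optimal plan whose union is $W$, and let $S$ deserve $\ell$ candidates in $W$. Taking $T=\emptyset$ shows that $\ell\le|C|$. Let $D=\ell/(\beta\sigma)$, and let $J\ge0$ be the largest integer with $d_1+\dots+d_J\le D$. Since $D\le n|C|$, we have $J<M$. We will first prove that
\begin{equation}\label{eq:goal}
\avg_S(W)\ge E,\qquad\text{where}\quad E=\sum_{j=1}^J(\alpha\sigma d_j-1)_+.
\end{equation}

Suppose that this fails. The blocks are disjoint, so $\avg_S(B_j)<\alpha\sigma d_j-1$ for some $j\le J$. Let $q\le J$ be the first index such that $S$ outgrows $B_q$ or $\avg_S(B_q)<\alpha\sigma d_q-1$. For each $j\le q$ let $K_j\subseteq B_j$ be the set from Lemma~\ref{lem:keep}, except that $K_q=\emptyset$ if $S$ outgrows $B_q$. The set $T=K_1\cup\dots\cup K_q\subseteq W$ satisfies
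\[
|T|\le\beta(1-\sigma)D=\ell\cdot\frac{1-\sigma}\sigma.
\]
Hence there is a set $X\subseteq A_S$ with $|X|\ge\ell$ and $T\cup X\in\F$.

Let $Y=X\setminus W$. Every member of $S$ approves all of $X\cap W$, so $|X\cap W|\le\avg_S(W)<E$ and $|Y|>\ell-E$. Since $E\le\sigma D\le\ell$, the set $Y$ is nonempty. If $S$ is large, we can say more. In that case $\sigma d_j>1$ for all $j$, and $\ell=3\sigma D$, so
\begin{equation}\label{eq:fresh}
|Y|>\sum_{j=1}^J3\sigma d_j-\sum_{j=1}^J(\sigma d_j-1)=\sum_{j=1}^J(2\sigma d_j+1).
\end{equation}

We now build a new plan, using each candidate from $Y$ at most once.
\begin{enumerate}
\item For $j<q$, we replace the candidates from $B_j\setminus K_j$ with candidates from $Y$. By Lemma~\ref{lem:keep}, the score does not change.
\item If $S$ outgrows $B_q$, the new $q$th block has anchor $S$, an empty set $P$, and a tail of $\lfloor\lambda\sigma d_q\rfloor\le2\sigma d_q$ candidates from $Y$. Otherwise, we replace the candidates from $B_q\setminus K_q$ as above, and we use one more candidate from $Y$ to improve $P$ by Lemma~\ref{lem:improve}. In both cases the score strictly increases.
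\item For $j>q$, the new block is empty.
\end{enumerate}
If $S$ is not large, this uses exactly one candidate from $Y$. If $S$ is large, the tails use at most $\sum_{j\le q}(2\sigma d_j+1)$ candidates from $Y$, so by~\eqref{eq:fresh} at least one more is available. The new blocks are pairwise disjoint. Their union is contained in $T\cup X$ and is therefore feasible. The new plan is lexicographically better than the optimal one, and this contradiction proves~\eqref{eq:goal}.

It remains to estimate $E$. Write $\gamma=\gamma_\lambda(\sigma)$ and $y_j=\alpha\sigma d_j$, and note that $\alpha\sigma D=\gamma\ell$. By the choice of $J$,
\[
D<\sum_{j\le J+1}d_j=3+(1+\delta)\sum_{j\le J}d_j,
\]
and so $(1-\delta)\gamma\ell-3\le\sum_{j\le J}y_j\le\gamma\ell$. We have $E=\sum_{j\le J}y_j-\sum_{j\le J}\min\{y_j,1\}$, and we split the last sum into three parts. The terms with $y_j\le1$ form a geometric progression and contribute at most $1+1/\delta$. The number of terms with $1<y_j<1/\delta$ is at most $1+\ln(1/\delta)/\ln(1+\delta)\le1+2\ln(1/\delta)/\delta$. The terms with $y_j\ge1/\delta$ contribute at most $\delta\sum_{j\le J}y_j\le\delta\gamma\ell$. Altogether,
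\[
E\ge(1-2\delta)\gamma\ell-5-\frac{1+2\ln(1/\delta)}{\delta}.
\]
Since $\epsilon=2\delta$, this completes the proof.
\end{proof}

\section{Tightness of the Guarantees}

In this section we show that the loss in Theorem~\ref{thm:main} is unavoidable. We first consider the average utility, where our bounds match, and then the utility of the best-off voter.

\subsection{Average Utility}

The idea is to supply a sequence of groups in which each group is disjoint from its predecessor and independent of all the earlier ones. Such a sequence is a one-dependent hard-core process, and these processes exist exactly up to density $1/4$; see \citet{holroyd}. We use their standard construction from independent coordinates.

\begin{theorem}\label{thm:avg}
For every rational $\sigma\in(0,1/4]$ and every integer $\ell\ge1$ there is an election with the following property. For every feasible outcome $W$, some group $S$ of exactly $\sigma n$ voters deserves $\ell$ candidates in $W$ and has $\avg_S(W)\le(1-\sigma)\ell$.
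\end{theorem}
\begin{proof}
Let $k=\lfloor\ell(1-\sigma)/\sigma\rfloor$ and $r=2k+3$. As $\sigma\le1/4$ is rational, there is a finite set $\Omega$ with disjoint subsets $\Omega_1$ and $\Omega_2$ of sizes $|\Omega|/2$ and $2\sigma|\Omega|$. The voters are the vectors $\xi\in\Omega^r$. For distinct indices $x,y\in[r]$ let
\[
S_{xy}=\{\xi\colon \xi_x\in\Omega_1\text{ and }\xi_y\in\Omega_2\},
\]
so that $|S_{xy}|=\sigma n$. We introduce a set $X_{xy}$ of $\ell$ candidates approved exactly by $S_{xy}$, and we say that these candidates \emph{use} the indices $x$ and $y$. A set is feasible if it is contained in some set $X_{xy}\cup V$, where $|V|\le k$ and no candidate in $V$ uses $y$.

Consider a feasible outcome $W\subseteq X_{xy}\cup V$. The candidates in $X_{xy}\cup V$ use at most $2k+2$ indices, so there is an index $z$ that none of them uses. Let $S=S_{yz}$. For every $T\subseteq W$ with $|T|\le k$, the set $X_{yz}\cup T$ is feasible, because no candidate in $T$ uses $z$. Thus $S$ deserves $\ell$ candidates in $W$.

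No member of $S$ approves a candidate from $X_{xy}$, since $\Omega_1\cap\Omega_2=\emptyset$. A candidate from $V$ uses neither $y$ nor $z$. By the independence of the coordinates, it is approved by exactly a fraction $\sigma$ of $S$. Hence $\avg_S(W)\le\sigma k\le(1-\sigma)\ell$.
\end{proof}

Let us interpret Theorems~\ref{thm:main} and~\ref{thm:avg} together. Fix a rational $\sigma\le1/4$, and consider the factors $\gamma$ for which groups of relative size $\sigma$ can be guaranteed the average utility $\gamma\ell-O(1)$. The supremum of these factors is exactly $1-\sigma$. Blockwise PAV with $\lambda=1$ approaches it for all such $\sigma$ at once, while still protecting groups of every size.

\subsection{Utility of the Best-Off Voter}

By Remark~\ref{rem:one}, a construction with a single value of $\ell$ cannot bound the utility of the best-off member of a group. Theorem~\ref{thm:pjr} does bound it, but it relies on groups that deserve just one candidate, so it leaves room for EJR up to an additive constant. We now exclude this possibility.

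\begin{theorem}\label{thm:max}
Let $0<\eta<1/2$. For every sufficiently large $n$ and every $a\ge0$ there is an election with $n$ voters that has the following property. For every feasible outcome $W$, some group $S$ deserves some number $\ell$ of candidates in $W$, and
\[
\max_{i\in S}u_i(W)<(1-\eta\sigma)\ell-a.
\]
The size of $S$ is bounded by a constant that depends only on $\eta$.
\end{theorem}
\begin{proof}
Fix an integer $s\ge2$ such that $\kappa=\eta s$ is smaller than $(s-1)/2$, and a real number $b$ with
\[
\kappa+\frac{s-1}2<b<s-1.
\]
Given $n$ and $a$, choose an integer $t$ such that $m=st\ge(a+1)n^2$, and let $\ell^*=\lfloor(1+b/n)m\rfloor$. The asymptotic notation below refers to $n\to\infty$ and is uniform in $a$ and $t$.

For each group of at most $s$ voters we introduce $\ell^*$ candidates approved exactly by this group. A set $W$ is feasible if
\begin{itemize}
\item[(F1)] $|W|\le n\ell^*/s$, and
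\item[(F2)] there is a set $Z$ of $s$ voters such that $\sum_{i\notin Z}u_i(W)\le(n-s)m$.
\end{itemize}
This family is closed under inclusion. Every set of at most $nt$ candidates is feasible: its total utility is at most $nm$, and we can take for $Z$ the $s$ voters with the highest utilities. Consequently, for $j\le s$, every group of $j$ voters deserves $jt$ candidates in every feasible outcome.

Let $\gamma=1-\kappa/n$. Suppose that the statement fails for a feasible outcome $W$. Then every group of at most $s$ voters that deserves $\ell$ candidates in $W$ has a member with utility at least $\gamma\ell-a$.

We first show that many voters have utility very close to $m$. Take $Z$ as in (F2), and number the other voters so that their utilities from $W$ are $u_1\le\dots\le u_{n-s}$. Let
\[
v=\gamma m-a=m-(\kappa+o(1))\frac mn.
\]
For $j\le s$, the group of the first $j$ voters gives $u_j\ge\gamma jt-a\ge v-(s-j)t$. In particular, $u_j\ge v$ for all $j\ge s$. Let $q=\lceil n^{2/3}\rceil$. Since $\sum_{j<s}(s-j)t=m(s-1)/2$, condition (F2) yields
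\[
(n-s)m\ge\sum_{j=1}^{n-s}u_j\ge(n-s)v-\frac{s-1}2\,m+(n-s-q)(u_q-v).
\]
It follows that
\begin{equation}\label{eq:low}
u_q\le m+\Big(\frac{s-1}2+o(1)\Big)\frac mn<\gamma\ell^*-a,
\end{equation}
where the last step uses $\gamma\ell^*-a=m+(b-\kappa+o(1))m/n$.

Now choose $s$ voters uniformly at random from $\{s,\dots,q\}$. Each candidate has at most $s$ supporters, so it is approved by two or more of the chosen voters with probability $O(q^{-2})=O(n^{-4/3})$. As $|W|=O(nm)$, there is a group $S\subseteq\{s,\dots,q\}$ of size $s$ such that only $o(m)$ candidates in $W$ have two or more supporters in $S$.

We claim that $S$ deserves $\ell^*$ candidates in $W$. Let $T\subseteq W$ with $|T|\le(n-s)\ell^*/s$, and let $X$ be the set of $\ell^*$ candidates approved exactly by $S$. Clearly, $T\cup X$ satisfies (F1). By the choice of $S$,
\[
\sum_{i\in S}u_i(T)=\sum_{i\in S}u_i(W)-\sum_{i\in S}u_i(W\setminus T)\ge sm-\big(|W|-|T|\big)-o(m).
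\]
No voter outside $S$ approves a candidate from $X$. Using the bounds on $|T|$ and $|W|$, we obtain
\begin{align*}
\sum_{i\notin S}u_i(T\cup X)&\le s|T|-\sum_{i\in S}u_i(T)\le(s-1)|T|+|W|-sm+o(m)\\
&\le(n-s+1)\ell^*-sm+o(m)\\
&\le(n-s)m+(b+1-s+o(1))\,m.
\end{align*}
Since $b<s-1$, the set $T\cup X$ satisfies (F2) with $Z=S$ when $n$ is large. This proves the claim. By~\eqref{eq:low}, however, every member of $S$ has utility below $\gamma\ell^*-a$, a contradiction.
\end{proof}

In Theorem~\ref{thm:max} the number of voters is fixed before the constant $a$, and $1-\eta\sigma\le1-\eta/n$. Hence no rule guarantees the utility $\ell-o(\ell)$ to some member of each deserving group. Conversely, for every $\eta>1$ and every $n$, Theorem~\ref{thm:main} with $\lambda=0$ and $\epsilon\le(\eta-1)/n$ guarantees $(1-\eta\sigma)\ell-a_\epsilon$. So the threshold value of $\eta$ lies between $1/2$ and $1$.

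\section{Conclusion}

We have shown that the matroid assumption cannot be dropped from the existence theorem for EJR, or from the one for PJR. Without it, every deserving group can still be given a constant fraction of its entitlement, up to an additive constant. For groups of at most a quarter of the voters, the optimal fraction in terms of average utility is exactly $1-\sigma$.

Several questions remain open. First, what is the best factor for average utility that holds for groups of all sizes? Our results place it between $1/3$ and $3/4$. Second, is the threshold value of $\eta$ in Theorem~\ref{thm:max} equal to $1$? Third, can the guarantee of Theorem~\ref{thm:main} be sharpened to $(1-\sigma)\ell-O(1)$? The parameter $\epsilon$ arises because we must serve all values of $\ell/\sigma$ at once, a difficulty that also appears in the open problem of whether some ranking satisfies EJR on every prefix~\cite{ranking}. Finally, Blockwise PAV is defined through a global optimisation, and we do not know whether its guarantees can be achieved efficiently.

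\end{document}
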